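\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Problem}[Proposition]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\JS}{\mathcal Z}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eps}{\epsilon}
\begin{document}
\title[Mean dimension and a comparison theorem for real flows]{Mean dimension and a comparison theorem\\for real flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B05; 46L35; 46L55.}
\keywords{Mean dimension, real flow, radius of comparison, band-limited function}
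\begin{abstract}
We prove the analogue of the Phillips--Toms conjecture for real flows: the radius of comparison of the crossed product by a free minimal flow is half the mean dimension of the flow. The crossed product absorbs the Jiang--Su algebra if and only if the mean dimension vanishes. Moreover, for each such flow, half the mean dimension is the exact excess bandwidth needed to embed equivariant Hilbert bundles into band-limited functions. These results follow from the recently settled case of homeomorphisms and a discretization theorem, which we prove for all free minimal $\R^k$-actions.
\end{abstract}
\maketitle

\section{Introduction}
Mean dimension, due to Gromov \cite{Gro} and Lindenstrauss and Weiss \cite{LW}, counts the real parameters that a dynamical system uses per unit of time. It has two main applications. The first is to embeddings. A minimal homeomorphism of mean dimension less than $N/2$ embeds in the shift on $([0,1]^N)^\Z$ \cite{GT}, and the constant cannot be improved \cite{LT}. Gutman and Jin \cite{GJ} carried mean dimension over to flows, with band-limited functions in place of cubical shifts. They showed that an extension of the solenoid embeds as soon as its mean dimension is smaller than the bandwidth. Such bounds concern the worst case, and a given system may need much less room.

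The second application is to $C^*$-algebras. Following the examples of Giol and Kerr \cite{GK}, Phillips and Toms conjectured that the radius of comparison of the crossed product by a minimal homeomorphism equals half the mean dimension. Elliott and Niu \cite{EN} proved that mean dimension zero implies absorption of the Jiang--Su algebra $\JS$, the regularity property on which classification rests. Niu obtained this result and the conjectured upper bound for $\Z^k$-actions \cite{Niu1,Niu2}. Hirshberg and Phillips \cite{HP} found cohomological lower bounds, and the conjecture for $\Z$ was recently proved in \cite{OAI}; see also \cite{EN2}. For flows, $\JS$-stability was established on finite-dimensional spaces by Hirshberg, Szab\'o, Winter and Wu \cite{HSWW}, and by Enstad, Favre and Raum \cite{EFR} for Lie groups of polynomial growth. To our knowledge it was open for general minimal flows of mean dimension zero, as was the converse.

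We settle these questions. By an {\bf $\R^k$-flow} we mean a continuous action $(t,x)\mapsto t\cdot x$ of $\R^k$ on a compact metrizable space $X$. Our main result is that every free minimal $\R$-flow satisfies
$$\rc\big(C(X)\rtimes\R\big)=\tfrac12\,\mdim(X,\R),$$
and that $C(X)\rtimes\R$ is $\JS$-stable exactly when $\mdim(X,\R)=0$. It joins the two applications, since it yields a linear embedding theorem into band-limited functions whose threshold is exact for every individual flow.

The theorems for discrete time are an input to our proof. They do not apply directly, because a minimal flow need not have a global cross-section and its crossed product may contain no nonzero projection. The time-one map describes the product flow $X\times\R/\Z$, and the main task is to show that a failure of comparison in this product is already visible in $X$. We do so by exploiting a mismatch of scales. An orbit segment of length $L$ is described, to a fixed precision, by $O(L)$ parameters, while matrices of corank $j$ have codimension of order $j^2$. The obstruction on such a segment therefore has rank $O(\sqrt L)$, so we can afford to add up its copies over all phases in a finite net of $\R/\Z$.

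The paper is arranged as follows. Section \ref{sec:rc} defines the radius of comparison of a flow and lists the results we use. In Section \ref{sec:til} we construct tilings and show that their boundaries are negligible. Section \ref{sec:main} states the main theorems and derives them from a key proposition, which is proved in Section \ref{sec:prod}.

\section{Radius of comparison for real flows}\label{sec:rc}
We write $D_r$ for the open ball of radius $r$ in $\R^k$, $Q_L=[-L/2,L/2]^k$, $|\cdot|$ for Lebesgue measure, and $\K$ for the compact operators. Given a metric $d$ on $X$, put $d_Q(x,x')=\sup_{t\in Q}d(t\cdot x,t\cdot x')$. As in \cite{GJ},
$$\mdim(X,\R^k)=\lim_{\eps\to0}\lim_{L\to\infty}L^{-k}\,\mathrm{Widim}_\eps(X,d_{Q_L}),$$
where $\mathrm{Widim}_\eps$ is the least dimension of a compact metrizable space that receives a continuous map with fibers of diameter less than $\eps$.

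Let $Y$ be a free minimal $\R^k$-flow. A {\bf kernel} on $Y$ is a continuous function $a:Y\times\R^k\times\R^k\to\mathbb C$ such that
$$a(u\cdot y;s,t)=a(y;s+u,t+u),$$
and which vanishes for $|s-t|\ge\rho$. We call such a $\rho$ a {\bf propagation} of $a$. A kernel defines integral operators $a_y$ on $L^2(\R^k)$. The crossed product $C(Y)\rtimes\R^k$ is the completion of the kernels in the norm $\sup_y\|a_y\|$. By the Schur test, $\|a\|\le|D_\rho|\sup|a|$. A function $h\in C(Y)$ acts as the multiplier $s\mapsto h(s\cdot y)$.

The crossed product is separable, nuclear, simple and non-elementary. Its densely defined lower semicontinuous traces are the multiples of
$$\tau_\mu(a^*a)=\iint|a(y;s,0)|^2\,ds\,d\mu(y),$$
where $\mu$ is an invariant probability measure (see \cite{Wil,KK}).

For positive elements $a,b$ of the stabilization, $a\precsim b$ means that $v_i^*bv_i\to a$ for some $v_i$, and $a\sim b$ means $a\precsim b\precsim a$. The {\bf rank} of $a$ is $d_\mu(a)=\lim_n\tau_\mu(a^{1/n})$. The {\bf radius of comparison} $\rc(C(Y)\rtimes\R^k)$ is the infimum of the $r\ge0$ for which
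\begin{equation}\label{eq:rc}
d_\mu(a)+r<d_\mu(b)\text{ for all }\mu\quad\Longrightarrow\quad a\precsim b.
\end{equation}
{\bf Strict comparison} is \eqref{eq:rc} with $r=0$. For free minimal $\Z^k$-actions the same formula gives the usual radius of comparison \cite{BRTTW}.

For a bounded open box $I\subset\R^k$, let $p_I\in C^*(\R^k)\subset C(Y)\rtimes\R^k$ be the Fourier multiplier with symbol $\mathrm{dist}(\cdot,\R^k\setminus I)$. The closure of its range is the space of $L^2$ functions band-limited in $I$. Plancherel's theorem gives $d_\mu(p_I)=|I|$.

We freely use the following standard facts.
\begin{itemize}
\item $a\precsim b$ if and only if $(a-\eps)_+\precsim b$ for all $\eps>0$.
\item $a+b\precsim a\oplus b$, and $(zz^*-\eps)_+\sim(z^*z-\eps)_+$.
\item If $a$ is self-adjoint, $b\ge0$ and $a\le b+\eps$, then $(a-\eps)_+\precsim b$. In particular $(a-\lambda-\eps)_+\precsim(a'-\lambda)_+$ when $a,a'$ are self-adjoint, $\lambda\ge0$ and $\|a-a'\|\le\eps$.
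\end{itemize}
For $a\ge0$ and a multiplier $0\le h\le1$ we have $a\le2hah+2(1-h)a(1-h)$. Hence
\begin{equation}\label{eq:cut}
(a-2\eps_1-2\eps_2)_+\precsim(hah-\eps_1)_+\oplus\big((1-h)a(1-h)-\eps_2\big)_+.
\end{equation}

The next lemma is elementary; compare the treatment of diagonal elements in \cite{Niu2}.
\begin{Lemma}\label{lem:sort}
Let $Z$ be locally compact, and let $f_i,g_j\in C_0(Z)_+$ be finite families. If at each point at least as many $g_j$ as $f_i$ are nonzero, then $\bigoplus f_i\precsim\bigoplus g_j$.
\end{Lemma}
\begin{proof}
For $f,g\ge0$ let $z=\left(\begin{smallmatrix}f&g\\-fg^2&f^2g\end{smallmatrix}\right)$. Then $z^*z$ has pointwise the same range as $f\oplus g$, and $zz^*$ has pointwise the same range as $(f+g)\oplus fg$. Thus $f\oplus g\sim(f+g)\oplus fg$. Repeating this operation makes the cozero sets of a family decreasing, without changing the number of nonzero members at any point. Two decreasing families can be compared term by term.
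\end{proof}

\begin{Proposition}\label{prop:lat}
Let $X$ be a minimal $\R^k$-flow. For all but countably many $\ell>0$, the lattice $\ell\Z^k$ acts minimally.
\end{Proposition}
\begin{proof}
Suppose that $M\ne X$ is a minimal set for $\ell\Z^k$, and let $H\supset\ell\Z^k$ be its stabilizer. The translates of $M$ partition $X$, so the nontrivial torus $\R^k/H$ is a factor of $X$. Hence $X$ has a continuous eigenfunction with a nonzero eigenvalue in $\ell^{-1}\Z^k$. There are only countably many eigenvalues.
\end{proof}

Rescaling time by $\ell$ multiplies mean dimension, ranks and the volumes of bands by $\ell^k$. So {\it from now on $X$ is a free minimal $\R^k$-flow on which $\Z^k$ acts minimally}. We have $\mdim(X,\R^k)=\mdim(X,\Z^k)$ by \cite[Proposition 2.5]{GJ}, whose proof works for every $k$. Let $\R^k$ act on $\T^k=\R^k/\Z^k$ by translation, and put
$$A=C(X)\rtimes\R^k\ \subset\ B=C(X\times\T^k)\rtimes\R^k.$$
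The flow $X\times\T^k$ is the suspension of $(X,\Z^k)$. By Green's theorem \cite{Gr},
\begin{equation}\label{eq:green}
B\cong\big(C(X)\rtimes\Z^k\big)\otimes\K.
\end{equation}
Under this isomorphism the traces $\tau_\nu$ of $B$ correspond to $\tau\otimes\mathrm{Tr}$, with $\tau$ a tracial state. In particular $\rc(B)=\rc(C(X)\rtimes\Z^k)$. For elements of $A$ we have $d_\nu=d_\mu$, where $\mu$ is the marginal of $\nu$ on $X$.

\begin{Theorem}\label{thm:disc}
Let $\Z^k$ act freely and minimally on $X$.
\begin{enumerate}
\item $C(X)\rtimes\Z^k$ has stable rank one \cite{LN}.
\item $\rc(C(X)\rtimes\Z^k)\le\frac12\mdim(X,\Z^k)$ \cite{Niu2}.
\item If $\mdim(X,\Z^k)=0$, then $C(X)\rtimes\Z^k$ is $\JS$-stable \cite{EN,Niu1}.
\item If $k=1$, then equality holds in (2), also when the mean dimension is infinite \cite{OAI}.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[R\o rdam--Winter {\cite[Theorem 4.3]{RW}}]\label{thm:rw}
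In a $C^*$-algebra of stable rank one, if $a\oplus c\precsim b\oplus(c-\eps)_+$ for some $\eps>0$, then $a\precsim b$.
\end{Theorem}

\begin{Theorem}[Castillejos--Li--Szab\'o \cite{CLS}]\label{thm:cls}
A separable, simple, nuclear, non-elementary $C^*$-algebra $C$ is $\JS$-stable if and only if the following holds. For all $n\in\mathbb N$, $\eps>0$, finite $F\subset C$ and nonzero $c,p\in C_+$, there is a completely positive contractive order zero map $\varphi:M_n\to C$ such that
$$\big(c(1-\varphi(1))c-\eps\big)_+\precsim p$$
and $\|[\varphi(z),a]\|<\eps$ for all $a\in F$ and all contractions $z\in M_n$.
\end{Theorem}

\section{Construction of tilings}\label{sec:til}
Let $R\ge2$. An {\bf $R$-section} is a nonempty locally compact set $\Sigma\subset X$ such that $(\sigma,s)\mapsto s\cdot\sigma$ is an open embedding of $\Sigma\times D_R$. The {\bf markers} of $x$ form the $R$-separated set $M(x)=\{u:u\cdot x\in\Sigma\}$.

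Every point $x_0$ lies on an $R$-section. Indeed, take a continuous $\beta\ge0$ with $\beta(x_0)>0$, whose support misses its translates by all $s$ with $1/8\le|s|\le2R+2$. For $x\in D_{1/4}\cdot\{\beta>0\}$, let $c(x)$ be the barycenter of the function $s\mapsto\beta(s\cdot x)$ on $D_1$. Then $c(t\cdot x)=c(x)-t$ whenever both sides are defined and $|t|\le2R$. So $c^{-1}(0)$ is an $R$-section, and a translate of it contains $x_0$.

Let $Y$ be $X$ or $X\times\T^k$, and let $\Sigma_Y$ be $\Sigma$ or $\Sigma\times\T^k$ accordingly. A point of $Y$ has the markers of its $X$-coordinate. Each $\kappa\in C_c(\Sigma_Y\times\R^k\times\R^k)$ gives a kernel
$$\Pi(\kappa)(y;s,t)=\sum_{u\in M(y)}\kappa(u\cdot y;s-u,t-u).$$
We write $\xi\otimes\eta$ for $\kappa(y;s,t)=\xi(y,s)\overline{\eta(y,t)}$.

A {\bf castle} is an open set $\mathcal W\subset\Sigma\times\R^k$ on which $(\sigma,s)\mapsto s\cdot\sigma$ is injective. We denote its fibers by $W(\sigma)$. Let $\mathcal D_Y(\mathcal W)\subset C_0(\Sigma_Y,\K(L^2(\R^k)))$ be the closure of the $\kappa$ that are compactly supported in $\{s,t\in W(\sigma)\}$. We have $\Pi(\kappa)\Pi(\kappa')=\Pi(\kappa\kappa')$ whenever the variable of integration runs over a castle. In particular $\Pi$ embeds $\mathcal D_Y(\mathcal W)$ in the crossed product.

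Fix a nonnegative unit vector $\xi_0\in C_c(D_1)$. The map $f\mapsto\Pi(f\xi_0\otimes\xi_0)$ embeds $C_0(\Sigma_Y)$. We denote the image of $e\in C_0(\Sigma_Y)\otimes\K$ under its stabilization by $\langle e\rangle$. Then
\begin{equation}\label{eq:pi}
\Pi(\kappa)\sim\langle\kappa\rangle\qquad\text{for }\kappa\in\mathcal D_Y(\mathcal W)_+.
\end{equation}
Indeed, $\Pi$ embeds the linking algebra of the castles $\mathcal W$ and $\Sigma\times D_1$ into the $2\times2$ matrices over the crossed product. This linking algebra is hereditary in $C_0(\Sigma_Y)\otimes\K$, and the corner $C_0(\Sigma_Y)\,\xi_0\otimes\xi_0$ is full in it.

An invariant measure $\mu$ on $X$ is locally the product of a measure $\mu_\Sigma$ on $\Sigma$ with Lebesgue measure. For $e\in(C_0(\Sigma)\otimes\K)_+$ and any castle $\mathcal W$,
\begin{equation}\label{eq:meas}
d_\mu(\langle e\rangle)=\int\rank e\,d\mu_\Sigma,\qquad\int|W(\sigma)|\,d\mu_\Sigma\le1.
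\end{equation}

The following construction is a variant of the dynamical Voronoi tilings of \cite{GLT,GQT}. Part (3) plays the role of the second tiling used there and in \cite{Niu2}.

\begin{Proposition}\label{prop:til}
For each $R\ge2$ there are an $R$-section $\Sigma$ and a relatively compact open set $\mathcal U\subset\Sigma\times\R^k$ with convex fibers $U(\sigma)$, such that the following hold. Put $m(\sigma)=|U(\sigma)+D_{R/8}|$.
\begin{enumerate}
\item There is a nonnegative $g\in C_c(\mathcal U)$ with $\sum_{u\in M(x)}g(u\cdot x,-u)=1$ for all $x$.
\item The function $\delta(\sigma,s)=\mathrm{dist}(s,\R^k\setminus U(\sigma))$ is continuous, and $\mathcal V=\{\delta>1\}$ is a castle.
\item The set $\mathcal S$ with fibers $S(\sigma)=\frac12(U(\sigma)+D_{R/4})$ is a castle.
\item For $\rho\le R/16$, the $\rho$-neighborhood of $\partial U(\sigma)$ has volume at most $32\rho\,m(\sigma)/R$.
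\end{enumerate}
\end{Proposition}
\begin{proof}
Take any $R$-section $\Sigma$. By minimality, a large multiple $w$ of a nonzero function in $C_c(\Sigma)_+$ satisfies
$$\Phi(x):=\min_{u\in M(x)}\big(\tfrac12|u|^2-w(u\cdot x)\big)<-2\qquad\text{for all }x.$$
The function $\Phi$ is continuous, because $(w(\sigma)-\frac12|s|^2)_+$ has compact support and $(\sigma,s)\mapsto s\cdot\sigma$ is a local homeomorphism. Put
$$\mathcal U=\big\{(\sigma,s):\tfrac12|s|^2-w(\sigma)<\Phi(s\cdot\sigma)+1\big\}.$$
This set is open and relatively compact. Its fiber $U(\sigma)$ is defined by the inequalities
\begin{equation}\label{eq:half}
s\cdot v<\tfrac12|v|^2+w(\sigma)-w(v\cdot\sigma)+1,\qquad v\in M(\sigma),
\end{equation}
so it is convex. For (1), normalize the function $(\Phi(s\cdot\sigma)+\frac12-\frac12|s|^2+w(\sigma))_+$.

The function $\delta$ is lower semicontinuous because $\mathcal U$ is open. The fiber of $\overline{\mathcal U}$ over $\sigma$ satisfies the non-strict form of \eqref{eq:half}, so its interior lies in $U(\sigma)$. This gives upper semicontinuity.

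Let $\sigma'=v\cdot\sigma\in\Sigma$ with $v\ne0$, so that $|v|\ge R$. Adding \eqref{eq:half} for $\sigma$ and for $\sigma'$ gives
\begin{equation}\label{eq:mono}
(s-s')\cdot v<|v|^2+2\qquad(s\in U(\sigma),\ s'\in U(\sigma')).
\end{equation}
Suppose that $(\sigma,s),(\sigma',s')\in\mathcal V$ have the same image, that is, $s-s'=v$. Applying \eqref{eq:mono} to $s+v/|v|$ and $s'-v/|v|$ gives $|v|<1$, which is absurd. If two points of $\mathcal S$ over $\sigma$ and $\sigma'$ have the same image, then $2v=s-s'+z$ with $s\in U(\sigma)$, $s'\in U(\sigma')$ and $|z|<R/2$. So $2|v|^2<\frac32|v|^2+2$, which is again absurd. This proves (2) and (3).

For (4), let $P$ be the perimeter of $U(\sigma)+D_\rho$. The perimeter of convex sets is monotone under inclusion. Hence the neighborhood has volume at most $2\rho P$, while $m(\sigma)\ge(R/8-\rho)P\ge RP/16$.
\end{proof}

We call these data an {\bf $R$-tiling}. A function $f\in C(X,[0,1])$ is {\bf $\eta$-thin} if, for every $\sigma$, the $1$-neighborhood of $\{s\in U(\sigma):f(s\cdot\sigma)\ne0\}$ has volume at most $\eta\,m(\sigma)$.

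\begin{Proposition}\label{prop:abs}
Let $C$ be $A$ or $B$. Let $a\in(C\otimes\K)_+$, $0\ne p\in(A\otimes\K)_+$ and $\eps>0$. There are $\eta>0$ and $R_0$ such that
$$(faf-\eps)_+\precsim p\quad\text{in }C$$
whenever $f$ is $\eta$-thin for an $R$-tiling with $R\ge R_0$.
\end{Proposition}
\begin{proof}
We first bound $p$ from below. After a compression we may assume $p\in A$. Choose $x_0$ and a unit vector $\xi\in C_c(\R^k)$ with $(p_{x_0}\xi,\xi)=4\alpha>0$. Choose a self-adjoint kernel $p_0$ with $\|p-p_0\|<\alpha$.

Take an auxiliary section $\Sigma'\ni x_0$, with associated map $\Pi'$, whose separation is large compared with the support of $\xi$ and the propagation of $p_0$. Let $0\ne f_0\in C_c(\Sigma')_+$ be supported where $((p_0)_\sigma\xi,\xi)>2\alpha$. Then $z=\Pi'(f_0\xi\otimes\xi_0)$ satisfies $z^*p_0z\ge2\alpha z^*z$, and hence $z^*pz\ge\alpha z^*z$. So
$$p_1:=z^*z=\Pi'(f_0^2\xi_0\otimes\xi_0)\precsim p.$$
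This kernel is pointwise nonnegative and has propagation $2$. By minimality there is a nonnegative $\zeta\in C_c(\R^k)$ with $((p_1)_x\zeta,\zeta)\ge1$ for all $x$. Choose $K$ so that $\zeta$ is supported in $Q_{K-4}$, and let $R_0=17\sqrt kK$.

Consider an $R$-tiling with $R\ge R_0$. For $n\in K\Z^k$, let $f_n'\in C_0(\Sigma)_+$ have cozero set $\{\sigma:n+Q_K\subset S(\sigma)\}$. Only finitely many $f_n'$ are nonzero. Put $z_n=\Pi(f_n'\zeta(\cdot-n)\otimes\xi_0)$. Since $\mathcal S$ is a castle, the cubes that occur along an orbit have disjoint interiors. So the matrix $(z_n^*p_1z_{n'})$ is diagonal, with entries at least $\langle f_n'^2\rangle$. Hence
\begin{equation}\label{eq:supply}
\bigoplus_n\langle f_n'\rangle\precsim p.
\end{equation}
Every cube $n+Q_K$ that meets $\frac12(U(\sigma)+D_{R/8})$ lies in $S(\sigma)$. Therefore at least $(2K)^{-k}m(\sigma)$ of the $f_n'$ are nonzero at $\sigma$.

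Next we bound $faf$ from above. Approximate $a^{1/2}$ by a $J\times J$ matrix of kernels $a_0$. For a small mesh $\Delta$, let $\psi\ge0$ be the product of tent functions supported in $Q_{2\Delta}$, so that $\sum_{n\in\Delta\Z^k}\psi(\cdot-n)=1$. Put
$$\xi_n(\sigma,s)=f(s\cdot\sigma)g(\sigma,s)\psi(s-n),\qquad\kappa(y;s,t)=\sum_{n\in\Delta\Z^k}\xi_n(\sigma,s)\,a_0(y;n,t),$$
where $\sigma$ is the $X$-coordinate of $y\in\Sigma_Y$.

By Proposition \ref{prop:til}(1), $\Pi(\kappa)(y;s,t)$ is $f(s\cdot y)$ times an average of values $a_0(y;s',t)$ with $|s'-s|\le\sqrt k\Delta$. By uniform continuity and the Schur test, we can choose $a_0$, and then $\Delta<1/(2\sqrt k)$, so that
$$\|faf-\Pi(\kappa)\Pi(\kappa)^*\|<\eps.$$
These choices do not depend on $f$ or on the tiling.

Let $f_n(\sigma)=\sup_s\xi_n(\sigma,s)$. The function $\xi_n/f_n^{1/2}$ extends continuously by zero. So the $n$-th term of $\Pi(\kappa)$ has the form $x_n(\langle f_n^{1/2}\rangle\otimes1_J)y_n$ with $x_n,y_n\in M_J(C)$. Thus
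$$(faf-\eps)_+\precsim\bigoplus_n\langle f_n\rangle\otimes1_J.$$
If $f$ is $\eta$-thin, then at most $\Delta^{-k}\eta\,m(\sigma)$ of the $f_n$ are nonzero at $\sigma$. Take $\eta=\Delta^k(2K)^{-k}/J$, and apply Lemma \ref{lem:sort} and \eqref{eq:supply}.
\end{proof}

\section{A comparison theorem}\label{sec:main}
We can now state the main results. The first three concern an arbitrary free minimal $\R$-flow $X$.

\begin{Theorem}\label{thm:main}
We have $\rc(C(X)\rtimes\R)=\frac12\mdim(X,\R)$.
\end{Theorem}

\begin{Corollary}\label{cor:tw}
The following are equivalent:
\begin{enumerate}
\item $\mdim(X,\R)=0$;
\item $C(X)\rtimes\R$ is $\JS$-stable;
\item $C(X)\rtimes\R$ has finite nuclear dimension;
\item $C(X)\rtimes\R$ has strict comparison.
\end{enumerate}
\end{Corollary}

For example, these conditions hold for all free minimal flows of finite entropy \cite[Proposition 2.6]{GJ}, whatever the dimension of $X$.

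A positive element $e$ of $(C(X)\rtimes\R)\otimes\K$ describes an equivariant Hilbert bundle, namely the closures of the ranges of the operators $e_x$. The number $d_\mu(e)$ is its dimension per unit of time. The relation $e\precsim p_I$ says that $(e-\eps)_+=v^*p_Iv$ for every $\eps>0$ and a suitable $v$. The operators $(p_I^{1/2}v)_x$ then encode the range of $(e_x-\eps)_+$ by functions band-limited in $I$, injectively, continuously and equivariantly. So the next theorem is a linear counterpart of \cite[Theorem 5.1]{GJ}, with a threshold that is exact for each flow.

\begin{Theorem}\label{thm:band}
Let $I$ be a bounded open interval.
\begin{enumerate}
\item If $\sup_\mu d_\mu(e)+\frac12\mdim(X,\R)<|I|$, then $e\precsim p_I$.
\item If $|I|<\frac12\mdim(X,\R)$, then there are positive elements $e$ with $\sup_\mu d_\mu(e)$ arbitrarily small and $e\not\precsim p_I$.
\end{enumerate}
\end{Theorem}

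All of this rests on the following discretization theorem, in which $k$ is arbitrary. Recall that $\Z^k$ is assumed to act minimally.

\begin{Theorem}\label{thm:tr}
We have $\rc(C(X)\rtimes\R^k)=\rc(C(X)\rtimes\Z^k)$. If $C(X)\rtimes\Z^k$ is $\JS$-stable, then so is $C(X)\rtimes\R^k$.
\end{Theorem}

Combining it with Proposition \ref{prop:lat} and Theorem \ref{thm:disc} gives:
\begin{Corollary}\label{cor:k}
Every free minimal $\R^k$-flow satisfies $\rc(C(X)\rtimes\R^k)\le\frac12\mdim(X,\R^k)$. If its mean dimension is zero, then $C(X)\rtimes\R^k$ is $\JS$-stable.
\end{Corollary}
For $k\ge2$ we do not prove the opposite inequality. Theorem \ref{thm:tr} reduces it to the same inequality for $\Z^k$-actions, on which see \cite{EN2}.

The key step is the following proposition, which is proved in the next section. Its point is that the error term lies in the smaller algebra $A$.

\begin{Proposition}\label{prop:key}
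Let $c,b\in(B\otimes\K)_+$ satisfy $d_\nu(c)<d_\nu(b)$ for all $\nu$, and let $\eps,\eta>0$. Then there is $e\in(A\otimes\K)_+$ with $\sup_\mu d_\mu(e)<\eta$ and
$$(c-\eps)_+\precsim b\oplus e\quad\text{in }B.$$
\end{Proposition}

\begin{Lemma}\label{lem:low}
Let $I$ be an open box with $|I|<\rc(B)$, and let $\eta>0$. There is $e\in(A\otimes\K)_+$ with $\sup_\mu d_\mu(e)<\eta$ and $e\not\precsim p_I$.
\end{Lemma}
\begin{proof}
Choose an open box $I'\supset\overline I$ with $|I'|<\rc(B)$. There are $a,b\in(B\otimes\K)_+$ with $d_\nu(a)+|I'|<d_\nu(b)$ for all $\nu$, and $a\not\precsim b$. Take $\eps$ so small that $(a-\eps)_+\not\precsim b$ and $p_I\precsim(p_{I'}-2\eps)_+$. Let $e$ be given by Proposition \ref{prop:key} for $c=a\oplus p_{I'}$. If $e\precsim p_I$, then
$$(a-\eps)_+\oplus(p_{I'}-\eps)_+\precsim b\oplus(p_{I'}-2\eps)_+.$$
By \eqref{eq:green} and Theorem \ref{thm:disc}(1), $B$ has stable rank one. So Theorem \ref{thm:rw} gives $(a-\eps)_+\precsim b$, a contradiction.
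\end{proof}

For the opposite direction we pass from $B$ to $A$ by resetting the phase at every marker. Let $A_\infty=\ell^\infty(A)/c_0(A)$. For $i\ge2$ fix an $i^2$-tiling. Define $h_i\in C(X,[0,1])$ by
$$h_i(s\cdot\sigma)=\min\{1,(\delta(\sigma,s)/i-1)_+\}\qquad((\sigma,s)\in\mathcal V),$$
and by zero off the image of $\mathcal V$. By Proposition \ref{prop:til}(4), $1-h_i$ is $O(1/i)$-thin. Also $h_i$ is $1/i$-Lipschitz along orbits, so $\|[h_i,b]\|\to0$ for all $b\in B$. Let $h$ be the multiplier of $A_\infty$ given by $(h_i)$.

\begin{Lemma}\label{lem:theta}
There is a $*$-preserving complete contraction $\Theta:B\to A_\infty$, whose range commutes with $h$, such that for $a\in A$ and $b,b'\in B$,
$$\Theta(b)\Theta(b')=h\Theta(bb'),\qquad\Theta(ab)=a\Theta(b),\qquad\Theta(a)=ha.$$
\end{Lemma}
\begin{proof}
For each $i$, restriction to $\Sigma\times\{0\}$ is a $*$-homomorphism from $\mathcal D_{X\times\T^k}(\mathcal V)$ to $\mathcal D_X(\mathcal V)$. Through $\Pi$ it becomes a $*$-homomorphism $\mathrm{ev}_i$ from a subalgebra of $B$ to $A$. It commutes with multiplication by $C(X)$.

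Let $b$ be a kernel. Once $i-1$ exceeds its propagation, $bh_i$ and $h_ib$ lie in the domain of $\mathrm{ev}_i$. Put $\Theta(b)=(\mathrm{ev}_i(bh_i))_i$, and extend by continuity. The first identity, the commutation with $h$ and the preservation of adjoints follow from $\|[h_i,b]\|\to0$. For kernels $a\in A$ and $b\in B$, and large $i$, we have $\mathrm{ev}_i(abh_i)=a\,\mathrm{ev}_i(bh_i)$ and $\mathrm{ev}_i(ah_i)=ah_i$, because $a$ does not depend on the phase.
\end{proof}

It follows that $\Psi=h\Theta$ is a completely positive contractive order zero map, and an $A$-bimodule map. It satisfies
\begin{equation}\label{eq:psi}
\Psi(a)=hah,\qquad\Psi(v^*av)=\Theta(v)^*a\,\Theta(v)\qquad(a\in A,\ v\in B).
\end{equation}
The same holds after tensoring with $\K$.

\begin{proof}[Proof of Theorem \ref{thm:tr}]
Lemma \ref{lem:low} shows that \eqref{eq:rc} fails in $A$ for $r=|I|-\eta$, whenever $\eta<|I|<\rc(B)$. So $\rc(A)\ge\rc(B)$.

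Conversely, let $r>\rc(B)$. Let $a,b\in(A\otimes\K)_+$ satisfy $d_\mu(a)+r<d_\mu(b)$ for all $\mu$. Choose a box $I$ with $r-|I|>\rc(B)$. By simplicity, the hereditary subalgebra generated by $b$ contains a positive element $z\precsim p_I$ of norm one. Take a continuous $\phi:[0,1]\to[0,1]$ with $\phi(0)=0$ and $\phi=1$ on $[\frac12,1]$. Put
$$p=(z-\tfrac12)_+\ne0,\qquad b'=(1-\phi(z))\,b\,(1-\phi(z)).$$
These are orthogonal elements of that subalgebra, so $b'\oplus p\precsim b$. Also $b\precsim b'\oplus z$, so $d_\mu(a)+r-|I|<d_\mu(b')$ for all $\mu$. Hence $a\precsim b'$ in $B$.

Given $\eps>0$, choose $v\in B\otimes\K$ with $\|a-v^*b'v\|<\eps$. Applying $\Psi$ and \eqref{eq:psi}, we get $(h_iah_i-\eps)_+\precsim b'$ in $A$ for large $i$. By Proposition \ref{prop:abs}, also $((1-h_i)a(1-h_i)-\eps)_+\precsim p$ for large $i$. Now \eqref{eq:cut} gives $(a-4\eps)_+\precsim b$. Thus $a\precsim b$, and $\rc(A)\le\rc(B)$.

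Finally, suppose that $B$ is $\JS$-stable. Let $n,\eps,F,c,p$ be data in $A$ as in Theorem \ref{thm:cls}. Choose nonzero orthogonal positive elements $p_1,p_2\in\overline{pAp}$. Applying that theorem in $B$, we get an order zero map $\varphi:M_n\to B$ that $\eps$-commutes with $F$, and $v\in B$ with
$$\|c^2-c\varphi(1)c-v^*p_1v\|<2\eps.$$
The order zero map $\Psi\circ\varphi$ lifts to completely positive contractive order zero maps $\varphi_i:M_n\to A$ \cite{WZ}. Since $\Psi$ is a contractive bimodule map, $\varphi_i$ $\eps$-commutes with $F$ for large $i$. Let $(v_i)$ represent $\Theta(v)$. By \eqref{eq:psi}, for large $i$,
$$\big\|c(1-\varphi_i(1))c-c(1-h_i^2)c-v_i^*p_1v_i\big\|<2\eps.$$
Proposition \ref{prop:abs}, with $f=(1-h_i^2)^{1/2}$ and $a=c^2$, gives $(c(1-h_i^2)c-\eps)_+\precsim p_2$ for large $i$. Therefore
$$\big(c(1-\varphi_i(1))c-3\eps\big)_+\precsim p_1\oplus p_2\precsim p.$$
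By Theorem \ref{thm:cls}, $A$ is $\JS$-stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, Corollary \ref{cor:tw} and Theorem \ref{thm:band}]
Rescale time by Proposition \ref{prop:lat}. Theorems \ref{thm:tr} and \ref{thm:disc}(4) give $\rc(A)=\rc(B)=\frac12\mdim(X,\R)$. This is Theorem \ref{thm:main}, and it implies Theorem \ref{thm:band}(1). Theorem \ref{thm:band}(2) is Lemma \ref{lem:low}.

In Corollary \ref{cor:tw}, (1) implies (2) by Corollary \ref{cor:k}. For separable, simple, nuclear, non-elementary algebras, (2) is equivalent to (3) \cite{Ti,CE} and implies (4) \cite{Ro,ERS}. Finally, (4) gives $\rc(A)=0$, which is (1).
\end{proof}

Our tilings depend on Euclidean convexity, so the following remains open.
\begin{Problem}
Does the analogue of Theorem \ref{thm:main} hold for free minimal actions of all simply connected nilpotent Lie groups?
\end{Problem}

\section{Comparison in a product}\label{sec:prod}
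It remains to prove Proposition \ref{prop:key}. We begin with a general position lemma, which rests on the classical formula for the codimension of a determinantal variety.

\begin{Lemma}\label{lem:gp}
Let $Z$ be a compact set of pairs $(\alpha,\beta)$ of Hermitian $N\times N$ matrices, contained in a real affine space of dimension $D$. Suppose that on $Z$ the number of nonnegative eigenvalues of $\alpha$ is at most $\rank\beta_+$. Then there is $e\in C(Z,M_N)_+$, of rank at most $\sqrt D$ everywhere, such that $\alpha_+\precsim\beta_+\oplus e$ over $Z$.
\end{Lemma}
\begin{proof}
Let $j=\lfloor\sqrt D\rfloor+1$. If $j>N$, take $e=1_N$. Otherwise let $Z'\supset Z$ be the semialgebraic set of all pairs in the affine space that satisfy the hypothesis. For $v\in M_N$ put
$$G=v^*\beta_+v+\alpha_-\ge0.$$
The kernel of $G$ is the kernel of the map from the spectral subspace $\{\alpha\ge0\}$ to the range of $\beta_+$ induced by $v$. On $Z'$, the target of this map has dimension at least that of its source.

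So for each point of $Z'$, the matrices $v$ with $\dim\ker G\ge j$ form a set of real codimension at least $2j^2>D$. The set of all such triples $(\alpha,\beta,v)$ is semialgebraic, of dimension less than $2N^2$. Its projection therefore misses some $v\in M_N$, which we fix.

By compactness, the $j$-th smallest eigenvalue of $G$ is at least some $\lambda>0$ on $Z$. Put $e=(\lambda-G)_+$. Then $\rank e\le j-1$ and $G+e\ge\lambda$. Since $\alpha_+\alpha_-=0$,
$$\lambda\alpha_+^2\le\alpha_+v^*\beta_+v\alpha_++\alpha_+e\alpha_+.\qedhere$$
\end{proof}

From now on $Y=X\times\T^k$. For integers $L\ge16$, choose a continuous $\chi=\chi_L:\R^k\to[0,1]$ that is supported in $Q_{L-\sqrt L}$ and equals $1$ on $Q_{L-2\sqrt L}$. For $a\in B$ put $a^L(y)=\chi a_y\chi$. Then $a^L\in C(Y,\K(L^2(\R^k)))$. We write $n_\lambda(T)$ for the number of eigenvalues of $T$ that exceed $\lambda$.

\begin{Lemma}\label{lem:count}
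Let $c,b\in B_+$ satisfy $d_\nu(c)<d_\nu(b)$ for all $\nu$, and let $\lambda>0$. There is $\lambda'\in(0,\lambda)$ such that, for all large $L$ and all $y$,
$$n_\lambda(c^L(y))\le n_{4\lambda'}(b^L(y)).$$
\end{Lemma}
\begin{proof}
Otherwise the inequality fails along sequences $\lambda_i'\to0$, $L_i\to\infty$ and $y_i\in Y$. We may assume that the uniform measures on $Q_{L_i}\cdot y_i$ converge to an invariant measure $\nu$.

Let $a$ be a self-adjoint kernel and $j\ge2$. Since $\chi=1$ on $Q_L$ outside a collar of volume $O(L^{k-1/2})$,
$$\mathrm{Tr}\,a^L(y)^j=\int_{Q_L}a^j(s\cdot y;0,0)\,ds+O(L^{k-1/2}),$$
uniformly in $y$. Hence $L_i^{-k}\,\mathrm{Tr}\,a^{L_i}(y_i)^j\to\tau_\nu(a^j)$. By polynomial approximation of $\phi(t)/t^2$, we get
$$L_i^{-k}\,\mathrm{Tr}\,\phi(a^{L_i}(y_i))\to\tau_\nu(\phi(a))$$
for every continuous $\phi$ that vanishes near $0$.

Now approximate $b$ and $c$ by kernels, and use Weyl's inequalities. For every $\alpha>0$ we obtain
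\begin{align*}
d_\nu((b-2\alpha)_+)&\le\liminf_iL_i^{-k}n_\alpha(b^{L_i}(y_i))\\
&\le\limsup_iL_i^{-k}n_\lambda(c^{L_i}(y_i))\le d_\nu(c).
\end{align*}
So $d_\nu(b)\le d_\nu(c)$, a contradiction.
\end{proof}

The next lemma removes the phase from the error term, except near a grid. For $q\in\mathbb N$ and $t\in\R$, let $\Gamma_t$ be the set of $\theta\in\T^k$ with at least one coordinate in $t+q^{-1}\Z$.

\begin{Lemma}\label{lem:block}
In the setting of Lemma \ref{lem:count}, there are constants $C_0$ and $q$ with the following property. For every large $L$ there are $N\in\mathbb N$ and a positive matrix-valued continuous function $e_0$ on $X$, of rank at most $C_0L^{k/2}$, such that
\begin{equation}\label{eq:block}
(c^L-5\lambda)_+\precsim(b^L-\lambda')_+\oplus e_0\oplus\gamma1_N\quad\text{in }C(Y)\otimes\K
\end{equation}
for every $\gamma\in C(\T^k)_+$ that is strictly positive on some $\Gamma_t$.
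\end{Lemma}
\begin{proof}
Choose self-adjoint kernels $c_0,b_0$ within $\lambda'/2$ of $c,b$, with propagation $\rho$. With $\Delta$ and $\psi$ as in the proof of Proposition \ref{prop:abs}, let $\tilde c(y)$ be the operator with kernel
$$\chi(s)\chi(t)\sum_{n,n'\in\Delta\Z^k}\psi(s-n)\psi(t-n')\,c_0(y;n,n').$$
Define $\tilde b(y)$ in the same way. By the Schur test, we can fix $\Delta$ independently of $L$ so that $\|\tilde c-c^L\|<\lambda'$ and $\|\tilde b-b^L\|<\lambda'$.

Both operators are supported on the span of the functions $\chi\psi(\cdot-n)$. Let $N$ be its dimension. The pair $(\tilde c(y),\tilde b(y))$ depends linearly on the values $c_0(y;n,n')$ and $b_0(y;n,n')$ with $|n-n'|<\rho$ and $n$ near $Q_L$. So these pairs lie in a real vector space of dimension $O(L^k)$.

By Lemma \ref{lem:count} and Weyl's inequalities, $\tilde c(y)$ has at most $n_{3\lambda'}(\tilde b(y))$ eigenvalues in $[3\lambda,\infty)$. Apply Lemma \ref{lem:gp} to $\alpha=\tilde c-3\lambda$ and $\beta=\tilde b-3\lambda'$. We get $\tilde e\in C(Y,M_N)_+$, of rank $O(L^{k/2})$, with
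\begin{equation}\label{eq:pre}
(c^L-4\lambda)_+\precsim(b^L-2\lambda')_+\oplus\tilde e.
\end{equation}
Note also that $(c^L-4\lambda)_+\precsim(\tilde c-3\lambda)_+\precsim1_N$.

The maps $\theta\mapsto c_{(x,\theta)}$ and $\theta\mapsto b_{(x,\theta)}$ are norm continuous, uniformly in $x$. This holds for kernels by the Schur test, and in general by approximation. Choose $q$, independently of $L$, so that both maps vary by less than $\lambda'$ when each coordinate of $\theta$ changes by at most $1/q$. Put
$$P=q^{-1}\Z^k/\Z^k,\qquad e_0(x)=\bigoplus_{\theta_0\in P}\tilde e(x,\theta_0).$$
This function has rank $O(L^{k/2})$.

Let $a'=(c^L-5\lambda)_+$ and $b'=(b^L-\lambda')_+\oplus e_0$. The zero set of $\gamma$ lies in a finite union $E$ of disjoint closed boxes of side less than $1/q$. Each box is within $1/q$, in every coordinate, of some $\theta_0\in P$. Evaluating \eqref{eq:pre} at that $\theta_0$ shows that $a'\precsim b'$ over the product of $X$ with the box. Hence $a'\precsim b'$ over $X\times E$.

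Given $\eps'>0$, we can therefore find $v\in C(Y)\otimes\K$ with $\|a'-v^*b'v\|<\eps'$ on $X\times E$. The element $z=(a'-v^*b'v-\eps')_+$ vanishes wherever $\gamma$ does, and $z\precsim a'\precsim1_N$. So $z\precsim\gamma1_N$. Since $a'\le v^*b'v+z+\eps'$, we get $(a'-\eps')_+\precsim b'\oplus\gamma1_N$. As $\eps'$ is arbitrary, \eqref{eq:block} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By \eqref{eq:green}, $B$ is stable, so we may assume $c,b\in B_+$. Put $\lambda=\eps/14$. Let $\lambda',C_0,q$ and the kernels $c_0,b_0$, of propagation $\rho$, be as above. Fix a box $I$ with $|I|<\eta/2$. Let $\eta_0,R_0$ be given by Proposition \ref{prop:abs} for $c$, $p_I$ and $\lambda$. We take an integer $L>\rho^2$, and then an $R$-tiling with $R\ge R_0$. First $L$ and then $R$ will be chosen large.

We fill the tiles with blocks. For $n\in L\Z^k$ put $\chi_n=\chi(\cdot-n)$ and
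\begin{align*}
\omega_n'(\sigma)&=\min\{1,(\delta(\sigma,n)-\sqrt kL)_+\},\\
\omega_n(\sigma)&=\min\{1,(\delta(\sigma,n)-\sqrt kL-1)_+\}.
\end{align*}
Only finitely many of these functions are nonzero. We have $\omega_n'=1$ on the support of $\omega_n$. If $\omega_n'(\sigma)>0$, then $n+Q_L\subset V(\sigma)$.

Define $f\in C(X,[0,1])$ by $f(s\cdot\sigma)=\sum_n\omega_n(\sigma)\chi_n(s)$ on the image of $\mathcal V$, and by zero elsewhere. Define $f'$ likewise from the $\omega_n'$. Consider the elements of $\mathcal D_Y(\mathcal V)$
$$\kappa_c(y)=\sum_n\omega_n(\sigma)^2\chi_nc_y\chi_n,\qquad\kappa_b(y)=\sum_n\omega_n'(\sigma)^2\chi_nb_y\chi_n,\qquad y=(\sigma,\theta).$$
Along an orbit, the supports of distinct blocks are at distance at least $\sqrt L>\rho$. So $fc_0f$ and $f'b_0f'$ are block diagonal, and
\begin{equation}\label{eq:diag}
\|fcf-\Pi(\kappa_c)\|<\lambda',\qquad\|f'bf'-\Pi(\kappa_b)\|<\lambda'.
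\end{equation}

Next we compare the blocks, using a different grid for each one. Choose numbers $t_n$ that are distinct modulo $1/q$, one for each of the finitely many relevant $n$. Let $\gamma_n\in C(\T^k)_+$ be positive on $\Gamma_{t_n}$ and supported very close to it. Each coordinate of $\theta$ is close to at most one of the sets $t_n+q^{-1}\Z$. So at most $k$ of the $\gamma_n$ are nonzero at any point.

Translation by $n$ carries $\chi_nc_{(\sigma,\theta)}\chi_n$ to $c^L(n\cdot\sigma,\theta)$, and likewise for $b$. Pull \eqref{eq:block}, with $\gamma=\gamma_n$, back along the map $(\sigma,\theta)\mapsto(n\cdot\sigma,\theta)$. Multiply it by $\omega_n$ and sum over $n$. Lemma \ref{lem:sort} gives $\bigoplus_n\omega_n\gamma_n1_N\precsim(\sum_n\omega_n)1_{kN}$. Therefore, in $C_0(\Sigma_Y)\otimes\K$,
$$(\kappa_c-5\lambda)_+\precsim(\kappa_b-\lambda')_+\oplus e_1,$$
where
$$e_1(\sigma)=\bigoplus_n\omega_n(\sigma)\,e_0(n\cdot\sigma)\ \oplus\ \Big(\sum_n\omega_n(\sigma)\Big)1_{kN}.$$
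The function $e_1$ does not depend on $\theta$, so $\langle e_1\rangle\in A\otimes\K$. By \eqref{eq:pi} and \eqref{eq:diag},
\begin{equation}\label{eq:in}
(fcf-6\lambda)_+\precsim f'bf'\oplus\langle e_1\rangle\precsim b\oplus\langle e_1\rangle.
\end{equation}

We estimate the rank of $e_1$. At most $m(\sigma)L^{-k}$ of the $\omega_n(\sigma)$ are nonzero, and $m(\sigma)\ge|D_{R/8}|$ if any of them is. Hence
$$\rank e_1(\sigma)\le\Big(C_0L^{-k/2}+\frac{kN}{|D_{R/8}|}\Big)m(\sigma).$$
We have $|S(\sigma)|\ge2^{-k}m(\sigma)$, and $N$ does not depend on $R$. So \eqref{eq:meas} gives $\sup_\mu d_\mu(\langle e_1\rangle)<\eta/2$ when $L$, and then $R$, is large.

It remains to treat the complement of the blocks. Suppose that $s\in U(\sigma)$ and $f(s\cdot\sigma)<1$. Then either $s$ is within $2\sqrt kL+2$ of $\partial U(\sigma)$, or it lies in the collar $n+(Q_L\setminus Q_{L-2\sqrt L})$ of a cube $n+Q_L\subset U(\sigma)$. By Proposition \ref{prop:til}(4), $1-f$ is $O(L/R+L^{-1/2})$-thin, with an implied constant that depends only on $k$. It is therefore $\eta_0$-thin when $L$, and then $R$, is large. By the choice of $\eta_0$,
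\begin{equation}\label{eq:out}
\big((1-f)c(1-f)-\lambda\big)_+\precsim p_I.
\end{equation}
Combining \eqref{eq:cut}, \eqref{eq:in} and \eqref{eq:out}, we obtain $(c-14\lambda)_+\precsim b\oplus e$ with $e=\langle e_1\rangle\oplus p_I$. This element lies in $A\otimes\K$ and satisfies $\sup_\mu d_\mu(e)<\eta$.
\end{proof}

\end{document}
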